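\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\am}{\mathfrak a}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\title{\sc Convex and $q$-monotone rational approximation at the unconstrained rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_n(f)$ be the error of best uniform approximation of a $q$-monotone function $f$ by rational functions of degree $\le n$, and let $R_n^{(q)}(f)$ be the error when the approximants must also be $q$-monotone. We prove an inequality between these quantities which has the following consequence.
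\begin{quote}
For every $q\ge2$ and $\alpha>0$, we have $R_n^{(q)}(f)=O(n^{-\alpha})$ if and only if $R_n(f)=O(n^{-\alpha})$.
\end{quote}
In particular, every continuous convex function is approximated by convex rational functions with error $o(1/n)$, and every Lipschitz convex function with error $O(1/n^2)$. For $q=1$ the equivalence fails for every $\alpha$: monotonicity can cost a factor $\log^\alpha n$. On the classes of functions with a derivative of bounded variation there is no loss for any $q\ge1$.
\end{abstract}

\section{Introduction and main results}

We first fix the notation. The uniform norm on an interval $J$ is $\|\cdot\|_J$. The space of real polynomials of degree $\le n$ is $\Pi_n$, and $\Q_n$ is the set of quotients of two elements of $\Pi_n$. The class $\Delta^{(q)}$ of $q$-monotone functions consists of those $f\in C[-1,1]$ whose $q$th distributional derivative is a nonnegative measure on $(-1,1)$. Thus $\Delta^{(1)}$ and $\Delta^{(2)}$ are the nondecreasing and the convex functions. We put
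\[
R_n(f,J):=\inf_{Q\in\Q_n}\|f-Q\|_J,\qquad
R_n^{(q)}(f):=\inf_{P\in\Q_n\cap\Delta^{(q)}}\|f-P\|_{[-1,1]},
\]
and omit $J$ when $J=[-1,1]$. Replacing $\Q_n$ by $\Pi_n$ gives $E_n(f)$ and $E_n^{(q)}(f)$. For $r\in\N$, $V_r$ is the class of $r$-fold primitives of functions of bounded variation. It contains the Sobolev spaces $W_p^{r+1}$, $1\le p\le\infty$.

The basic problem of shape preserving approximation is to decide how much accuracy the constraint costs. For polynomials, the ratio $E_n^{(q)}(f)/E_n(f)$ may be unbounded \cite{LZ}. Nevertheless, if $q=1$ or $q=2$, then $E_n(f)=O(n^{-\alpha})$ implies $E_n^{(q)}(f)=O(n^{-\alpha})$ (see \cite{survey}). Kopotun, Leviatan, Petrova and Shevchuk \cite{KLPS} showed that, for smooth convex $f$ and large $n$, even interpolatory pointwise estimates survive the constraint. If $q\ge4$, Jackson-type estimates break down \cite{BP}. For splines with free knots, on the other hand, no order is lost for any $q$ (see \cite{LS,KS}).

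Rational functions approximate convex functions much better than polynomials do, as the following classical results show.

\begin{theorem}[Popov and Petrushev \cite{PP}, Popov \cite{Po}]\label{classic}
If $f\in\Delta^{(2)}$, then $R_n(f)\le c\|f\|/n$ for $n\ge1$, and $R_n(f)=o(1/n)$. If $f\in V_r$, then $R_n(f)\le c(r)n^{-r-1}\Var f^{(r)}$ for $n\ge r$.
\end{theorem}

Can such rates be achieved without destroying the shape? The standard polynomial method, which integrates a nonnegative approximant of $f^{(q)}$, is not available, since integration of a rational function produces logarithms. The closest earlier work known to us is that of Gao, Newman and Popov \cite{GNP}, who constructed convex rational approximants of $|x|$ with root-exponential error and applied them to convex functions. Bondarenko and Viazovska \cite{BV} showed that the constraint is a real restriction: a nondecreasing $P\in\Q_n$ satisfies $P'(0)\le 9^n\|P\|$, while there is no such bound in $\Q_n$. We know of no earlier general estimate of $R_n^{(q)}(f)$ in terms of the unconstrained errors.

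Our main result is such an estimate. It requires no smoothness of $f$.

\begin{theorem}\label{main}
Let $q\ge2$ and $\beta>0$. For every $f\in\Delta^{(q)}$ and $n\ge0$,
\begin{equation}\label{mainineq}
R_n^{(q)}(f)\le \frac{c(q,\beta)}{(n+1)^{\beta}}\,\max_{0\le k\le n}(k+1)^\beta R_k(f).
\end{equation}
\end{theorem}

Adding a linear function makes the approximant interpolate $f$ at $\pm1$, and at most doubles the error. Taking $\beta>\alpha$ in \eqref{mainineq}, and summing over dyadic $n$ for the last assertion, we obtain the following.

\begin{corollary}\label{cor1}
Let $q\ge2$, $\alpha>0$ and $f\in\Delta^{(q)}$. Then
\[
R_n^{(q)}(f)=O(n^{-\alpha})\iff R_n(f)=O(n^{-\alpha}),
\]
and the same holds with $o$ in place of $O$. For $0<\tau<\infty$, the series $\sum n^{\alpha\tau-1}R_n^{(q)}(f)^\tau$ converges if and only if $\sum n^{\alpha\tau-1}R_n(f)^\tau$ does.
\end{corollary}

Thus every theorem on power rates of uniform rational approximation, for instance Pekarskii's description of Besov spaces \cite{Pek}, has a $q$-monotone counterpart for all $q\ge2$. Theorem~\ref{classic} gives the next statement.

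\begin{corollary}\label{cor2}
If $f\in\Delta^{(2)}$, then $R_n^{(2)}(f)\le c\|f\|/n$ for $n\ge1$, and $R_n^{(2)}(f)=o(1/n)$. If $f$ is also Lipschitz, then $R_n^{(2)}(f)=O(n^{-2})$.
\end{corollary}

The restriction $q\ge2$ cannot be removed. For rational functions, unlike polynomials, monotonicity is the expensive constraint.

\begin{theorem}\label{negative}
Let $\alpha>0$ and $f_\alpha(x):=\sgn x\,\log^{-\alpha}(e/|x|)$, $f_\alpha(0):=0$. Then $f_\alpha\in\Delta^{(1)}$ and, for $n\ge2$,
\[
R_n(f_\alpha)\le c(\alpha)\,n^{-\alpha},\qquad R_n^{(1)}(f_\alpha)\ge c(\alpha)\Big(\frac{\log n}{n}\Big)^{\alpha}.
\]
\end{theorem}

This loss does not occur on the classes $V_r$.

\begin{theorem}\label{sobolev}
Let $q,r\in\N$ and $f\in V_r\cap\Delta^{(q)}$. Then, for $n\ge1$,
\[
R_n^{(q)}(f)\le c(q,r)\,n^{-r-1}\big(\|f\|+\Var f^{(r)}\big).
\]
\end{theorem}

As far as we recall, the problem of monotone rational approximation on Sobolev classes goes back to DeVore, and Bondarenko considered the classes $W^1_p$, which are not treated here.

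\begin{remark}
We do not know whether $R^{(q)}_{cn}(f)\le cR_n(f)$ for $q\ge2$, nor whether the logarithm in Theorem~\ref{negative} is the largest possible loss for $q=1$.
\end{remark}

The proof keeps an unconstrained approximant where its $q$th derivative is safely positive, and repairs it on the remaining cells of a partition adapted to $f$. The separation into regions of large and small derivative is due to DeVore \cite{De} and is also used in \cite{KLPS}. The condition imposed on our partitions resembles H\"ormander's temperance condition \cite{H}, and the blending formula in the appendix is of Shepard type \cite{Sh}. The form of \eqref{mainineq} follows Petrushev's comparison of rational and spline approximation \cite{Pet}.

\section{Notations and some inequalities for tempered partitions}

Positive constants $c$ may change from one occurrence to the next. They depend only on the fixed parameters of the statement being proved, and $a\sim b$ means that $a/b$ lies between two such constants.

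Let $0<\kappa<1$. We call $h:\R\to(0,1/100]$ \emph{$\kappa$-tempered} if
\begin{equation}\label{temp}
h(y)\le h(x)\big(1+|x-y|/h(x)\big)^{1-\kappa},\qquad x,y\in\R.
\end{equation}
Such a function is $1$-Lipschitz. We associate with it the following objects, where $i\in\mathbb Z$.

\begin{center}
\begin{tabular}{|l|l|}\hline
$x_i$ & the points with $x_0=0$ and $\int_{x_i}^{x_{i+1}}dx/h(x)=1/2$\\
$I_i$, $h_i$ & the \emph{cell} $[x_i,x_{i+1})$ and its length\\
$\br{i}$ & $1+|i|$\\
$\psi_i(x)$ & $h_i/(h_i+|x-x_i|)$\\
$\zeta_i$ & a smooth nonnegative partition of unity, with $\zeta_i=0$\\
& outside $[x_{i-1},x_{i+1}]$ and $|\zeta_i^{(a)}|\le c(a)h_i^{-a}$\\ \hline
\end{tabular}
\end{center}

\begin{lemma}\label{part}
If $x\in I_j$, then for all $i$,
\begin{gather}
h(x)/4\le h_j\le h(x),\qquad h_{j\pm1}\le3h_j,\qquad h_j\le4(h_i+|x-x_i|),\label{p1}\\
\frac{h_i}{h_j}+\frac{h_j}{h_i}+\frac1{\psi_i(x)}\le c\br{i-j}^{1/\kappa},\qquad \psi_i(x)\le c\br{i-j}^{-\kappa}.\label{p2}
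\end{gather}
\end{lemma}

\begin{proof}
The function $\log h$ is $1$-Lipschitz in the variable $s(x):=\int_0^x dy/h(y)$. Together with the Lipschitz property of $h$, this gives \eqref{p1}. Let $u:=|x-y|/h(x)$ and $v:=|s(x)-s(y)|$. Integrating \eqref{temp} we get $h(y)/h(x)\le1+u\le(1+v)^{1/\kappa}$. Interchanging $x$ and $y$ in \eqref{temp} we get $h(y)\ge h(x)(1+2u)^{1-1/\kappa}$, and hence $v\le(1+2u)^{1/\kappa}$. These inequalities, applied to the pair $x_i$, $x$, yield \eqref{p2}.
\end{proof}

In particular, an interval of length $\le ch(x)$ containing $x$ meets boundedly many cells, all of length $\sim h(x)$.

If $f^{(q)}=\mu$ is a nonnegative measure, we write $\am(I):=|I|^{q-1}\mu(I)$. For a smooth $Q$ and a test function $\phi$, integration by parts gives
\begin{equation}\label{test}
\Big|\int\phi\,Q^{(q)}dx-\int\phi\,d\mu\Big|\le\|f-Q\|_{\operatorname{supp}\phi}\,\|\phi^{(q)}\|_{L_1}.
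\end{equation}

\section{Auxiliary results on rational approximation}

The first lemma is standard.

\begin{lemma}\label{mono}
If $v\in C^{k+1}[a,b]$ and $v^{(k+1)}$ does not change sign, then
$|v^{(i)}(x)|\le c(k)\|v\|_{[a,b]}\min\{x-a,b-x\}^{-i}$ for $0\le i\le k$.
\end{lemma}

Indeed, $v^{(k)}(x)$ lies between smooth averages of $v^{(k)}$ taken to the left and to the right of $x$, and these are estimated by integrating by parts. The case $i<k$ follows from the inequality for intermediate derivatives.

\begin{lemma}\label{local}
Given $q\in\N$ and $\gamma>0$, there is $k>q$ with the following property. Let $0<\delta\le1$, let $X\ni0$ be a set of at most $N$ points, and let $u\in C^k(\R)$ vanish outside $[-3,3]$ and satisfy
\[
|u^{(a)}(x)|\le(\delta+\dist(x,X))^{-a},\qquad 0\le a\le k.
\]
Then, for any $m\in\N$ and $\varepsilon>0$, there is a rational function $T$ of degree $\le c(q,\gamma,N,m,\varepsilon)\delta^{-\gamma}$ such that
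\[
|(u-T)^{(a)}(x)|\le\varepsilon\delta(1+|x|)^{-m},\qquad x\in\R,\quad 0\le a\le q.
\]
\end{lemma}

\begin{proof}
A Whitney partition of unity for the function $\delta+\dist(x,X)$ splits $u$ into at most $c\log(2/\delta)$ pieces $v$. Each is supported in an interval $[z-s,z+s]$ with $c\delta\le s\le c$ and $|z|\le c$, and satisfies $|v^{(a)}|\le cs^{-a}$ for $a\le k$.

Put $y=(x-z)/s=\tan(\theta/2)$. Then $(1+y^2)^mv(x)$ is a $2\pi$-periodic function of $\theta$ with $C^k$ norm $\le c$. Its $n$th Fourier sum approximates it in $C^q$ with error $\le cn^{q+1-k}$. Dividing this sum by $(1+y^2)^m$, we get a rational function of $x$ of degree $\le2n+2m$. It approximates $v$, together with $q$ derivatives, with error $\le cn^{q+1-k}\delta^{-q}(1+|x|)^{-m}$. Choose $k$ with $(k-q-1)\gamma/2\ge q+2$, take $n\sim C\delta^{-\gamma/2}$ with $C$ large, and add the pieces.
\end{proof}

\begin{lemma}\label{extend}
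Let $J=[a,b]\subset[-1,1]$, $M\ge2$ and $t\ge1$. Suppose that on $[-3,3]$ the function $f$ is bounded by $M$ and Lipschitz with constant $M$, and that it coincides with $p_-,p_+\in\Pi_{q-1}$ to the left and to the right of $J$. If $R_n(f,J)\le t$, then $R_N(f,[-3,3])\le ct$ for some $N\le c(n+\log^2M)$. The constants depend on $q$ and $J$.
\end{lemma}

\begin{proof}
We may assume that $t\le M$. Take $Q\in\Q_n$ with $\|f-Q\|_J\le2t$, and let $\widehat Q:=Q/(1+M^{-3}Q^2)$. Then $|\widehat Q|\le M^{3/2}$ on $\R$ and $\|f-\widehat Q\|_J\le ct$.

By Newman's construction \cite{N}, for $0<\delta<1/2$ there is a rational function of degree $\le c\log^2(1/\delta)$, with values in $[0,1]$, which is $\le\delta$ on $[-1,-\delta]$ and $\ge1-\delta$ on $[\delta,1]$. Let $\delta:=M^{-2}|J|/3$. After rescaling, we obtain two such steps $\sigma_1,\sigma_2$ on $[-3,3]$, with accuracy $M^{-2}$, whose transitions take place in $[a,a+\delta]$ and $[b-\delta,b]$. Consider the convex combination
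\[
(1-\sigma_1)p_-+\sigma_1(1-\sigma_2)\widehat Q+\sigma_1\sigma_2p_+.
\]
At each point of $[-3,3]$, each of $p_-,\widehat Q,p_+$ is bounded by $cM^{3/2}$, and either is within $ct$ of $f$ or has weight $\le M^{-2}$.
\end{proof}

The next lemma says that, on a fixed interval, only the poles of comparable modulus contribute to the degree.

\begin{lemma}\label{poles}
Let $J=[a,b]\subset(0,\infty)$. Let $Q$ be a real rational function with $|Q|\le1$ on $(0,\infty)$, let $z_k$ be its poles, counted with multiplicity, and put $\nu:=\sum_k\min\{|z_k|,|z_k|^{-1}\}^{1/2}$. Then, with constants depending on $J$:
\begin{itemize}
\item[(a)] for $0<\delta\le1$ there is $N\le c(\nu+\log(2/\delta))$ with $R_N(Q,J)\le\delta$;
\item[(b)] there is $c_J\in(0,1/2]$ such that $\Var_JQ\le c\nu$ whenever $\nu\le c_J$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $z=w^2$ and $z_k=w_k^2$, with $w$ and $w_k$ in the closed upper half-plane. By the maximum principle,
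\[
|Q(z)|\le\prod_k\frac{|w-\overline w_k|}{|w-w_k|}\le\prod_k\frac{(|z|^{1/2}+|z_k|^{1/2})^2}{|z-z_k|}.
\]
If $\tau:=\min\{|z/z_k|,|z_k/z|\}\le1/2$, the $k$th factor is at most $e^{c\sqrt\tau}$.

If $0<\nu\le1/2$, it follows that $Q$ is analytic and $|Q|\le c$ in the annulus $\nu\le|z|\le1/\nu$. Its $j$th Laurent coefficient is therefore at most $c\nu^{|j|}$ in modulus, which gives (b).

For (a), let $\Omega(z):=\prod(z-z_k)$, the product being over the poles with $a/4\le|z_k|\le4b$. There are at most $c\nu$ of them. In the disk with center $z_0:=(a+b)/2$ and radius $b/2$, the function $Q\Omega$ is analytic and bounded by $e^{c\nu}$. Let $\Omega^*$ be obtained from $\Omega$ by moving each zero to the nearest point of $J$, so that $|\Omega^*|\le|\Omega|$ on $J$. Let $p$ be the polynomial interpolating $Q\Omega$ at the zeros of $\Omega^*(z)(z-z_0)^n$. Hermite's formula gives $|Q\Omega-p|\le ce^{c\nu}(1-a/b)^n|\Omega^*|$ on $J$. So $p/\Omega$ is the required approximant, for a suitable $n\le c(\nu+\log(2/\delta))$.
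\end{proof}

\section{$q$-monotone approximation on a tempered partition}\label{setting}

In this section and in the appendix, $q\ge1$, $0<b<1$, $h$ is $\kappa$-tempered, $f\in C(\R)$, and $f^{(q)}=\mu$ is a nonnegative measure such that
\begin{equation}\label{thin}
\am(I_i)\le1\quad\text{for all }i.
\end{equation}
An index $i$, or the cell $I_i$, is \emph{light} if $\am(I_i)<b$, and \emph{heavy} otherwise. We assume that only finitely many indices are light, and denote by $D_i$ the distance from $i$ to the nearest heavy index. The letter $A$ stands for exponents that depend only on $q$ and $\kappa$.

Let $\varrho_i$ be the least integer such that at least $2q$ heavy indices $j$ satisfy $|j-i|\le\varrho_i$. Then $q\le\varrho_i\le\varrho_j\br{i-j}$, and, for $\theta>0$,
\begin{equation}\label{runs}
\sum_{i:\,\varrho_i\ge2q}\varrho_i^\theta\le c\sum_iD_i^\theta.
\end{equation}
Indeed, if $\varrho_i\ge2q$, then within distance $\varrho_i$ of $i$ there is a maximal run $G$ of consecutive light indices with $\#G\ge\varrho_i/(2q)$. So the left side of \eqref{runs} is at most $c\sum_G(\#G)^{1+\theta}$, which is at most the right side.

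Define $p_i\in\Pi_{q-1}$ by $f(x)-p_i(x)=\frac1{(q-1)!}\int_{x_i}^x(x-t)^{q-1}d\mu(t)$. By \eqref{thin}, \eqref{p2} and Markov's inequality, for $x\in I_j$ and $a\ge0$,
\begin{equation}\label{taylor}
|f(x)-p_i(x)|\le c\br{i-j}^A,\qquad |(p_i-p_j)^{(a)}(x)|\le c\br{i-j}^Ah_j^{-a}.
\end{equation}

We first replace $f$ by a function whose $q$th derivative is strictly positive and has only a few narrow peaks in each cell.

\begin{lemma}\label{reg}
There are an exponent $A_1=A_1(q,\kappa)$, a function $F\in C^\infty(\R)$, and a set $X$ containing all the $x_i$ and at most $q+1$ points of each cell, such that, with $\delta_j:=\varrho_j^{-A_1}$, we have for $x\in I_j$
\begin{align}
&|F(x)-f(x)|\le c,\qquad F^{(q)}(x)\ge c\,\delta_jh_j^{-q},\label{F1}\\
&|(F-p_j)^{(a)}(x)|\le ch_j^{-a},\qquad 0\le a<q,\label{F2}\\
&|(F-p_j)^{(a)}(x)|\le c(a)\big(\delta_jh_j+\dist(x,X)\big)^{-a},\qquad a\ge0.\label{F3}
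\end{align}
\end{lemma}

\begin{proof}
Let $\sigma_i:=c_0\delta_i$, where $c_0\le1/12$ and $A_1$ are chosen below. By Carath\'eodory's theorem, there is a nonnegative measure with at most $q$ atoms in $\overline I_i$ that has the same integrals over $\Pi_{q-1}$ as $\mu|_{I_i}$. Let $X$ consist of all these atoms and all the $x_i$. Convolve the $i$th measure with a standard mollifier of radius $\sigma_ih_i$, call the resulting function $v_i$, and put $w_i:=v_i+\sigma_ih_i^{-q}\zeta_i$. Then
\[
\Lambda_i(p):=\int pw_i\,dx-\int_{I_i}p\,d\mu\quad\text{satisfies}\quad|\Lambda_i(p)|\le c\sigma_ih_i^{1-q}\|p\|_{I_i},\quad p\in\Pi_{q-1}.
\]

We cancel this defect using heavy cells. Choose a set $H_i$ of $q$ pairwise nonadjacent heavy indices $j$ with $|j-i|\le\varrho_i$. By Lemma~\ref{part}, the convex hulls of the supports of $v_j$, $j\in H_i$, are at least $c\varrho_i^{-A}h_i$ apart and lie within $c\varrho_i^Ah_i$ of $I_i$. Also, $\int v_j\ge c\varrho_i^{-A}h_i^{1-q}$. By the mean value theorem and Lagrange's interpolation formula,
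\[
h_i^{1-q}\|p\|_{I_i}\le c\varrho_i^A\max_{j\in H_i}\Big|\int pv_j\,dx\Big|,\qquad p\in\Pi_{q-1}.
\]
Hence $\Lambda_i(p)=\sum_j\lambda_{ij}\int pv_j\,dx$ on $\Pi_{q-1}$, where $|\lambda_{ij}|\le c\sigma_i\varrho_i^A$ and $\lambda_{ij}=0$ for $j\notin H_i$.

The signed measure $(w_i-\sum_j\lambda_{ij}v_j)\,dx-\mu|_{I_i}$ thus annihilates $\Pi_{q-1}$, and so has a compactly supported $q$-fold primitive $e_i$. On $I_j$ we have $e_i=0$ if $|i-j|>\varrho_i+1$. Further, $|e_i|\le c\sigma_i\varrho_i^A$ on $I_j$ if $|i-j|\ge2$, because the kernel $(x-t)_+^{q-1}$ is then a polynomial in $t$ on the supports of $w_i$ and $\mu|_{I_i}$. For the three remaining $j$, $|e_i|\le c+c\sigma_i\varrho_i^A$ on $I_j$.

Take $A_1:=A+2$, with the largest $A$ used above. Then, for each $j$,
\[
\sum_{i:\,|i-j|\le\varrho_i+1}\sigma_i\varrho_i^A\le c\,c_0\sum_i\br{i-j}^{-2}\le c\,c_0.
\]
So $F:=f+\sum e_i$ satisfies $|F-f|\le c$, and $\sum_i|\lambda_{ij}|\le1/2$ if $c_0$ is small. Since
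\[
F^{(q)}=\sum_j\Big(1-\sum_i\lambda_{ij}\Big)v_j+\sum_j\sigma_jh_j^{-q}\zeta_j,
\]
we get \eqref{F1}. On $I_j$ we have $|F-p_j|\le c$ and $\int_{I_j}F^{(q)}\le ch_j^{1-q}$. This gives \eqref{F2}, and hence \eqref{F3} for $a<q$. For $a\ge q$, \eqref{F3} follows from the formula for $F^{(q)}$, since $|v_j^{(a-q)}|\le c(\sigma_jh_j)^{-a}$ and $v_j$ is supported within $\sigma_jh_j$ of $X$.
\end{proof}

\begin{theorem}\label{repair}
There is $\eta=\eta(q,\kappa,b)\in(0,1]$ with the following property. If $\theta>0$, $Q\in\Q_n$ and $\|f-Q\|_{[-3,3]}\le\eta$, then there is a rational function $P$ such that $P^{(q)}\ge0$ and $|f-P|\le c$ on $[-2,2]$, and
\[
\deg P\le c\Big(1+n+\sum_iD_i^\theta\Big),\qquad c=c(q,\kappa,b,\theta).
\]
\end{theorem}

The proof is given in the appendix.

\section{Approximation of functions whose $q$th derivative has compact support}

We now construct a partition with few light cells.

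\begin{theorem}\label{core}
Let $q\in\N$, $\gamma>0$, $M\ge2$, and let $J\subset[-1,1]$ be a closed interval. Let $f\in C(\R)$ vanish to the right of $J$, and let $f^{(q)}$ be a nonnegative measure of mass $\le M$ supported on $J$. Suppose that
\[
R_{n_l}(f,J)\le2^l,\qquad l=0,1,\dots.
\]
If $q=1$, suppose also that $f$ is Lipschitz with constant $M$, and that for some $r\in\N$ and every $l$, the interval $J$ splits into at most $n_l+1$ intervals $I$, on each of which $|I|\,\|f'-\pi\|_{L_\infty(I)}\le2^l$ for some $\pi\in\Pi_r$.

Then there is a rational function $P$ such that $P^{(q)}\ge0$ and $|f-P|\le c$ on $[-2,2]$, and
\[
\deg P\le c\Big(M^\gamma+\sum_l2^{l\gamma}n_l\Big).
\]
The constants depend only on $q$, $\gamma$, $J$ and, if $q=1$, on $r$.
\end{theorem}

\begin{proof}
We will choose, in this order, a large $L\ge\max\{3q,5/\gamma\}$, a small $b$, and a small $\eta$ admissible in Theorem~\ref{repair} for $\kappa:=1/L$. They depend only on $q,\gamma,r$.

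Multiply $f$ by a small constant and then add $50^qx^q/q!$. It is enough to approximate the new function, which we again call $f$. Let $\mu:=f^{(q)}$. By Lemma~\ref{extend}, we may assume that there are rational functions $Q_l$ with
\[
\|f-Q_l\|_{[-3,3]}\le\eta2^l,\qquad\deg Q_l\le c(n_l+\log^2M).
\]
If $q=1$, we may also assume that the additional hypothesis holds with $\eta2^l$ in place of $2^l$.

\medskip\noindent{\bf Step 1: the function $h$.}
For a closed interval $I$, put $\M(I):=\am(I)$ if $q\ge2$. If $q=1$, put
\[
\M(I):=|I|\max\{\mu(I')/|I'|:\ I'\subset I\text{ is an interval},\ \mu(I')\ge1\},
\]
with $\M(I):=0$ if there is no such $I'$. Let $B(x,d):=[x-d,x+d]$ and $\M(x,d):=\M(B(x,d))$. We have:
\begin{itemize}
\item[(i)] $\am(I)\le\max\{1,\M(I)\}$, and $\am(I)\ge1$ if and only if $\M(I)\ge1$;
\item[(ii)] $\M(I')/|I'|\le\M(I)/|I|$ if $I'\subset I$;
\item[(iii)] if $\M(x,d)\ge64^q$, then $\M(y,d/32)\ge32^{-q}\M(x,d)$ for some $y\in B(x,d)$.
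\end{itemize}
For (iii) with $q\ge2$, cut the interval into $32$ equal parts. For $q=1$, note that the maximum is attained on some $I'$ with $\mu(I')<2$, and then $|I'|\le|I|/32$.

The function $\M(x,\cdot)$ is nondecreasing, right continuous, and at most $cM(d+d^q)$. So we may define
\[
h(x):=\min\{d\,\M(x,d)^{-1/L}:\ \M(x,d)\ge1\}>0.
\]
Let the minimum be attained at $d(x)$, and put $t(x):=\M(x,d(x))=(d(x)/h(x))^L\ge1$. The definition implies that
\begin{equation}\label{growth}
\M(x,d)\le(d/h(x))^L,\qquad d\ge h(x).
\end{equation}
Because of the added term, $\M(x,1/100)\ge1$, and so $h\le1/100$. Hence $t\le cMt^{q/L}$, and $t(x)\le cM^2$.

Taking $d=d(x)+|x-y|$ in the definition of $h(y)$ and using (ii), we get
\[
h(y)\le h(x)(1+|x-y|/d(x))^{1-1/L}.
\]
Thus $h$ is $\kappa$-tempered. By \eqref{p1}, \eqref{growth} and (i), its cells satisfy \eqref{thin}.

\medskip\noindent{\bf Step 2: $D_i\le ct(x)$ for $x\in I_i$.}
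Suppose that $t(y)\ge64^q$. By (iii), there is $y'\in B(y,d(y))$ with $h(y')\le32^{q/L-1}h(y)\le h(y)/8$. We claim that $d(y')<d(y)/2$. Otherwise $t(y')\le\M(y,3d(y'))\le(3d(y')/h(y))^L$, which gives $h(y')\ge h(y)/3$, a contradiction.

Iterate this, starting from $x$. All the points stay in $B(x,2d(x))$, where $h$ is bounded below, so the process ends at some $y$ with $t(y)<64^q$. Then $d(y)\le ch(y)$ and $\am(B(y,d(y)))\ge1$. Hence, if $b$ is small in terms of $q$ and $L$, one of the boundedly many cells meeting this interval is heavy. Now \eqref{p2} gives $D_i\le c(d(x)/h(x))^L=ct(x)$.

\medskip\noindent{\bf Step 3: location of the light cells.}
Write $G:=Q_l^{(q)}$. Let $Z_l$ consist of $\pm3$, the endpoints of $J$, the isolated zeros in $[-3,3]$ of the two functions
\[
G\quad\text{and}\quad(G')^{2q}-q^{2q}4^{-l}G^{2q+2},
\]
and, if $q=1$, the points of the $l$th splitting of $J$. Then $\#Z_l\le c(n_l+\log^2M)$.

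Let $x$ be the midpoint of a light cell, let $d:=d(x)$, and let $2^l\le t(x)<2^{l+1}$. We claim that
\begin{equation}\label{near}
\dist(x,Z_l)\le\Lambda d,
\end{equation}
where $\Lambda\ge3$ depends only on $q$ and $r$. Suppose not, and let $B:=B(x,d)$.

First, $\am(B)\ge c_*2^l$ with $c_*=c_*(q,r)$. For $q\ge2$ this is clear. For $q=1$, there is $\pi\in\Pi_r$ with $|B|\,\|f'-\pi\|_{L_\infty(B)}\le\eta2^l$. Therefore
\[
2^l\le|B|\,\|f'\|_{L_\infty(B)}\le\eta2^l+c(r)\int_B|\pi|\le c(r)\big(\eta2^l+\mu(B)\big),
\]
and the assertion follows for small $\eta$.

Second, there is an interval $B'\subset B$ with $|B'|\ge d/8$ and $\am(B')\le\varepsilon2^{l+1}$, where $\varepsilon:=\max\{2^{-L},b\}$. If $t(x)\ge2^L$, take $B'=B(x,d/2)$ and use \eqref{growth} and (i). Otherwise $d<2h(x)$, and we take the light cell itself.

For small $\varepsilon$, these two facts show that $\mu$ does not have constant density on $B$. So $B(x,\Lambda d)\subset(-3,3)$. Apply \eqref{test} to a bump that equals $1$ on $B$ and is supported in $B(x,2d)$, and to a bump supported inside $B'$. For small $\eta$, we find $y_1,y_2\in B(x,2d)$ such that
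\[
G(y_1)\ge c_1^{-q}\,2^ld^{-q},\qquad G(y_2)\le c(q)(\varepsilon+\eta)2^ld^{-q},\qquad c_1=c_1(q,r).
\]
Since $B(x,\Lambda d)$ misses $Z_l$, we have $G>0$ there. The function $\lambda:=(2^l/G)^{1/q}$ satisfies $\lambda(y_1)\le c_1d$ and, if $\varepsilon$ and $\eta$ are small, $\lambda(y_2)\ge(c_1+8)d$. So $|\lambda'|\ge2$ at some point. The second function in the definition of $Z_l$ vanishes exactly where $|\lambda'|=1$. Hence $|\lambda'|>1$ on all of $B(x,\Lambda d)$, and $\lambda$ must vanish within $c_1d$ of $y_1$. For $\Lambda:=c_1+3$ this is impossible, and \eqref{near} is proved.

\medskip\noindent{\bf Step 4: counting.}
Fix $l$ and $z\in Z_l$, and consider the light cells as in Step 3 with $|x-z|\le\Lambda d$. For each of them, \eqref{growth} gives
\[
\M(z,(\Lambda+1)d)\ge2^l,\qquad\M(z,d)\le\M(x,(\Lambda+1)d)\le c2^l.
\]
By (ii), the values of $d$ for all these cells are comparable. The cells have length $\sim2^{-l/L}d$, so there are at most $c2^{l/L}$ of them. In particular, the total number of light cells is finite. By Step 2,
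\[
\sum_iD_i^{1/L}\le c\sum_{l:\,2^l\le cM^2}2^{2l/L}(n_l+\log^2M)\le c\Big(M^\gamma+\sum_l2^{l\gamma}n_l\Big).
\]
It remains to apply Theorem~\ref{repair} with $Q=Q_0$ and $\theta=1/L$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The measure $\mu=f^{(q)}$ may be infinite near the endpoints, so we cut it into dyadic pieces. It is convenient to replace $[-1,1]$ by $[0,1]$. Assume that $f$ is not constant, and normalize it so that
\[
\max_{k\le n}(k+1)^\beta R_k(f)=(n+1)^\beta/2.
\]
It suffices to find a $q$-monotone approximant of degree $\le c(n+1)$ with error $\le c$. Indeed, \eqref{mainineq} then follows on replacing $n$ by about $n/c$, and on using a constant approximant when $n$ is small.

Let $n_l:=\lceil(n+1)2^{-l/\beta}\rceil-1$. Choose $Q_l\in\Q_{n_l}$ with $\|f-Q_l\|\le2^l$, taking the same constant for all $l$ with $n_l=0$. Then $Y_l:=Q_l-Q_{l+1}$ has degree $\le2n_l$ and norm $\le3\cdot2^l$, and $Q_i=\mathrm{const}+\sum_{l\ge i}Y_l$.

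\subsection{Active and passive scales}

For $j\ge1$, put
\[
W_j:=(2^{-j-1},2^{-j}],\qquad W_j^*:=[2^{-j-2},3\cdot2^{-j-1}],\qquad M_j:=\int_{W_j}t^{q-1}d\mu(t).
\]
For any block of consecutive indices,
\begin{equation}\label{block}
\sum_{j=j_1}^{j_2}M_j\le c\,\osc\Big(f,\bigcup_{j=j_1}^{j_2}W_j^*\Big).
\end{equation}
To see this, take a cutoff $\phi$ that equals $1$ on $\bigcup W_j$ and is supported in $\bigcup W_j^*$. Apply \eqref{test} to $t^{q-1}\phi(t)$ and a constant $Q$. The derivative $(t^{q-1}\phi)^{(q)}$ vanishes outside the two transition zones of $\phi$, and so has $L_1$ norm $\le c$.

The map $x\mapsto2^jx/(1-x)$ takes $(0,1)$ onto $(0,\infty)$ and $W_j^*$ into $[1/4,6]$. Let $\nu_{jl}$ be the quantity $\nu$ of Lemma~\ref{poles} for $Y_l$ in this variable. Summing over $j$ for each pole separately, we get
\begin{equation}\label{nusum}
\sum_j\nu_{jl}\le cn_l,\qquad\sum_j\min\{1,4^l\nu_{jl}\}\le c(l+1)n_l.
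\end{equation}
Call the pair $(j,l)$ \emph{active} if $4^l\nu_{jl}\ge c_{[1/4,6]}$. For each $l$ there are at most $c(l+1)n_l$ active pairs. For the other pairs, Lemma~\ref{poles}(b) gives
\begin{equation}\label{var}
\Var_{W_j^*}Y_l\le c2^{-l}\min\{1,4^l\nu_{jl}\}.
\end{equation}
Call $j$ \emph{active} if it belongs to an active pair, and then let $l_j$ be the largest $l$ with $(j,l)$ active. Otherwise call $j$ \emph{passive}. There are at most $c(n+1)$ active $j$.

By \eqref{block} and \eqref{var}, $M_j\le c2^{l_j}$ for active $j$, and $M_j\le c$ for passive $j$. The passive indices form at most $c(n+1)$ blocks, so \eqref{block}--\eqref{var} also give
\begin{equation}\label{passive}
\sum_{j\text{ passive}}M_j\le c(n+1)+c\sum_{j\text{ passive}}\Var_{W_j^*}Q_0\le c(n+1).
\end{equation}

Put $g_j(x):=\int_{W_j}(t-x)_+^{q-1}d\mu(t)$ and $g:=\sum_jg_j$. The $q$th derivative of $(-1)^qg/(q-1)!$ is $\mu|_{(0,1/2]}$. The part of $\mu$ on $(1/2,1)$ is treated symmetrically, and what remains of $f$ belongs to $\Pi_{q-1}$. So it is enough to approximate $g$ on $[0,1]$, with error $\le c$, by a rational function $H$ of degree $\le c(n+1)$ with $(-1)^qH^{(q)}\ge0$.

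\subsection{The passive part}

Let $d\sigma:=t^{q-1}d\mu$ on the passive $W_j$, and $\sigma:=0$ elsewhere. The passive part of $g$ is $\int(1-x/t)_+^{q-1}d\sigma(t)$. We have $\sigma(W_j)\le c$ and
\[
\Big|(1-x/t)_+^{q-1}-\frac t{t+x}\Big|\le c\min\{x/t,t/x\}.
\]
Hence the passive part differs from $\int t(t+x)^{-1}d\sigma(t)$ by at most $c$.

By \eqref{passive}, there are at most $c(n+1)$ unit masses, at points $t_k>0$, whose distribution function is within $1$ of that of $\sigma$. Since $t/(t+x)$ is monotone in $t$ with values in $[0,1]$, replacing $\sigma$ by these masses changes the integral by at most $2$. The resulting function $\sum_kt_k/(t_k+x)$ has the required degree, and its $q$th derivative has the required sign.

\subsection{The active part}

Let $\gamma:=1/(2\beta)$. Fix an active $j$, and put
\[
s:=2^{j+1}x,\qquad M:=2^{l_j+1},\qquad N_j:=\sum_{l:\,(j,l)\text{ active}}2^{l\gamma}(\nu_{jl}+l+1).
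\]
We will construct a rational function $H_j$ of degree $\le cN_j$ such that
\begin{equation}\label{piece}
(-1)^qH_j^{(q)}\ge0,\qquad|g_j(x)-H_j(x)|\le c\min\{s,1/s\},\qquad x>0.
\end{equation}
This will complete the proof, because the errors in \eqref{piece} have a bounded sum over $j$, and $\sum_jN_j\le c\sum_l2^{l\gamma}(l+1)^2n_l\le c(n+1)$.

In the variable $y=s/(1+s)$,
\[
G(y):=(1+s)^{1-q}g_j(x)=\int(\tau-y)_+^{q-1}d\widetilde\mu(\tau),
\]
where $\widetilde\mu\ge0$ is supported on $J:=[1/2,2/3]$ and has mass $\le cM_j\le cM$. The last formula defines $G$ on $\R$.

Given $i\ge0$, write $f=(f-Q_i)+\mathrm{const}+\sum_{l\ge i}Y_l$. On $W_j$, approximate $Y_l$ with error $\le c2^{-l}$, using Lemma~\ref{poles}(a) if $(j,l)$ is active, and using a constant and \eqref{var} if it is not. On $W_j$, the function $g_j$ differs from $(-1)^q(q-1)!f$ by an element of $\Pi_{q-1}$. Hence $G$ can be approximated on $J$ with error $\le c2^i$ and degree
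\[
\le c\sum_{l\ge i,\ (j,l)\text{ active}}(\nu_{jl}+l+1).
\]
For $i>l_j$ we use the zero function here. Theorem~\ref{core}, applied to a constant multiple of $G$, now gives a rational function $P$ of degree $\le cN_j$ with $(-1)^qP^{(q)}\ge0$ and $|G-P|\le c$ on $[-2,2]$.

Next, we make the error vanish at $y=1$. By Lemma~\ref{mono}, for $a<q$ we have $|P^{(a)}|\le cM$ on $[-1,1]$, and $|P^{(a)}|\le c$ on $[3/4,1]$. Fix a function in $C^\infty[-1,1]$ equal to $(1-y)^{-q/2}$ on $[-1,3/4]$. By Jackson's theorem, some polynomial $p$ of degree $\le cM^\gamma$ approximates it in $C^q[-1,1]$ with error $\le1/M$. Then $\chi:=(1-y)^qp^2$ is nonnegative on $[-1,1]$, has $C^q$ norm $\le c$ there, and is within $c/M$ of $1$ in $C^q[-1,3/4]$. By the Leibniz formula, $(-1)^q(\chi P)^{(q)}\ge-c$. So, for a large constant $C$, the function $P_1:=\chi P+C(1-y)^q$ satisfies
\[
(-1)^qP_1^{(q)}\ge0,\qquad|P_1-G|\le c(1-y)^q\qquad\text{on }[-1,1].
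\]
On $[-1,1/2]$, $G$ is a polynomial of degree $<q$. Since $q\ge2$, Lemma~\ref{mono} gives $|(P_1-G)'|\le c$ on $[0,1/3]$.

Let $H(x):=(1+s)^{q-1}P_1(y)$. By Bol's identity, which is readily checked on the powers of $1-y$,
\[
d^qH/ds^q=(1+s)^{-q-1}P_1^{(q)}(y).
\]
Thus $(-1)^qH^{(q)}\ge0$ for $x\ge0$. Moreover, $|H-g_j|\le c/(1+s)$, and $H-g_j$ is Lipschitz in $s\in[0,1/2]$ with constant $c$.

Finally, we correct the value at $0$, where $g_j(0)=M_j$. If $H(0)\le M_j$, put $H_j:=H+(M_j-H(0))/(1+s)$. Otherwise put $H_j:=\vartheta H$ with $\vartheta:=M_j/H(0)$. In the second case $H_j-g_j=\vartheta(H-g_j)-(1-\vartheta)g_j$ and $(1-\vartheta)M_j\le c$, while $g_j$ is Lipschitz in $s$ with constant $cM_j$ and vanishes for $s\ge2$. In both cases the three properties just listed persist, and $H_j(0)=g_j(0)$. This gives \eqref{piece}. \qed

\section{Proofs of Theorems~\ref{negative} and~\ref{sobolev}}

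\begin{proof}[Proof of Theorem~\ref{negative}]
We begin with the upper estimate. Take a smooth even $\zeta\ge0$, supported in $1/2\le|y|\le2$, with $\sum_{j\ge0}\zeta(2^jx)=1$ for $0<|x|\le1$. Put $u_j(y):=\zeta(y)f_\alpha(2^{-j}y)$. Then $f_\alpha(x)=\sum_ju_j(2^jx)$ and $\|u_j\|_{C^k}\le c(k)(j+1)^{-\alpha}$. The terms with $j\ge n$ contribute at most $cn^{-\alpha}$.

For $j<n$, apply Lemma~\ref{local} with $q=m=1$, $\delta=((j+1)/n)^\alpha$ and $\gamma=1/(2\alpha)$, and take the odd part of the approximant. This gives $T_j$ of degree $\le c(n/(j+1))^{1/2}$ with $|u_j-T_j|\le cn^{-\alpha}\min\{|y|,1/|y|\}$. Thus $\sum_{j<n}T_j(2^jx)$ has degree $\le cn$ and approximates $f_\alpha$ with error $\le cn^{-\alpha}$.

For the lower estimate, let $P\in\Q_n\cap\Delta^{(1)}$ and $\varepsilon:=\|f_\alpha-P\|$. We may assume that $\varepsilon$ is small. Let $N$ be the largest integer with $(2N+1)^{-\alpha}\ge2\varepsilon$, and put
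\[
S(y):=N^\alpha P\big(2e^{-N}y/(1+y^2)\big)\in\Q_{2n}.
\]
Then $|S|\le2$ on $\R$, $S$ is nondecreasing on $[-1,1]$, and $S(y)-S(-y)\ge3^{-\alpha}$ for $e^{-N}\le y\le1$.

Let $K_j:=[e^{-j},e^{1-j}]$. For at least half of the indices $1\le j\le N$, the increments of $S$ on $K_j$ and on $-K_j$ are both at most $8/N$. Fix such a $j$, and let $\Theta$ be the Blaschke product for the upper half-plane whose zeros are the poles of $S$ there. It has at most $n$ factors. The two functions $(S-S(\pm e^{-j}))\Theta$ are analytic and bounded by $4$ in the upper half-plane, and bounded by $8/N$ on $\pm K_j$, respectively. If $y\in K_j$, the harmonic measure of $\pm K_j$ at $iy$ is at least an absolute constant $\omega>0$. Applying the two-constants theorem to both functions and subtracting, we get
\[
3^{-\alpha}|\Theta(iy)|\le cN^{-\omega},\qquad y\in K_j.
\]
Therefore
\[
\frac N2(\omega\log N-c)\le\int_0^\infty\log\frac1{|\Theta(iy)|}\,\frac{dy}y\le n\int_0^\infty\log\frac{y+1}{|y-1|}\,\frac{dy}y=\frac{\pi^2n}2.
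\]
Hence $N\le cn/\log n$, and $\varepsilon\ge cN^{-\alpha}\ge c(\log n/n)^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sobolev}]
For $q\ge2$, combine Theorems~\ref{classic} and~\ref{main} with $\beta=r+1$.

Let $q=1$. Normalize $f$ so that $\|f\|+\Var f^{(r)}=n^{r+1}$, subtract $f(1)$, and extend $f$ by constants outside $[-1,1]$. Then $\|f'\|_{L_\infty}\le cn^{r+1}$. For any $N\in\N$, we can split $[-1,1]$ into at most $2N$ intervals $I$ of length $\le2/N$, in whose interiors the variation of $f^{(r)}$ is at most $n^{r+1}/N$. On each of them, Taylor's formula gives $\pi\in\Pi_{r-1}$ with $|I|\,\|f'-\pi\|_{L_\infty(I)}\le c(n/N)^{r+1}$.

By this and Theorem~\ref{classic}, the hypotheses of Theorem~\ref{core} hold with $M=cn^{r+1}$ and $n_l=\lfloor Cn2^{-l/(r+1)}\rfloor$, where $C$ is large. Taking $\gamma=1/(2r+2)$, we obtain a nondecreasing approximant of degree $\le cn$ with error $\le c$.
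\end{proof}

\section{Appendix: proof of Theorem~\ref{repair}}

We use the notation of Section~\ref{setting} and Lemma~\ref{reg}. Let $k$ be given by Lemma~\ref{local} for $\gamma:=\theta/A_1$. By \eqref{p2}, we can fix $m\ge k$ so large that
\begin{equation}\label{decay}
\br{i-j}^A\psi_i(x)^m\le c\br{i-j}^{-2},\qquad x\in I_j,
\end{equation}
for each of the finitely many exponents $A$ that occur below. Let $\I$ be the set of indices of the cells that meet $[-5/2,5/2]$.

\medskip\noindent{\bf The bad cells.}
Let $Z$ consist of $0$ and the isolated zeros of $Q^{(q+1)}$ and $Q^{(k+1)}$ in $[-3,3]$, so that $\#Z\le c(n+1)$. Put
\[
S(x):=\sum_{z\in Z}\Big(\frac{h(z)}{x-z}\Big)^{2m},\qquad W:=1/S.
\]
Let $\B$ consist of the first and the last elements of $\I$, and of all $j\in\I$ for which at least one of the following holds:
\begin{itemize}
\item[(a)] for some $i$ with $|i-j|\le3$, either $i$ is light or $\overline I_i$ meets $Z$;
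\item[(b)] $\sup_{I_j}S\ge1$.
\end{itemize}
If (a) fails, then $h(z)/|x-z|\le c\psi_i(x)$ for $x\in I_j$ and $z\in Z\cap I_i$. By \eqref{decay}, the sum of $\sup_{I_j}S$ over all such $j$ is at most $c\,\#Z$. Since $D_i\ge1$ for light $i$, we conclude that
\begin{equation}\label{bad}
\#\B\le c\Big(1+n+\sum_iD_i^\theta\Big).
\end{equation}

If $\eta$ is small in terms of $q,\kappa,b$, then
\begin{equation}\label{fat}
Q^{(q)}(x)\ge ch_j^{-q},\qquad x\in I_j,\quad j\in\I\setminus\B.
\end{equation}
Indeed, the cells $I_{j\pm2}$ are heavy. Apply \eqref{test} to a bump that equals $1$ on $I_{j+2}$ and is supported in this cell and its two neighbors, and do the same for $I_{j-2}$. This gives a point on each side of $I_j$ at which $Q^{(q)}\ge ch_j^{-q}$. Between these two points $Q^{(q)}$ is monotone.

\medskip\noindent{\bf Removing the fine oscillations of $Q$.}
Put
\[
g_i(x):=\Big(1+\frac{(x-x_i)^2}{h_i^2}\Big)^{-m},\qquad E:=W+\sum_{i\in\B}g_i,\qquad U:=\frac1E\Big(WQ+\sum_{i\in\B}g_ip_i\Big).
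\]
Then $U$ is rational, has no poles in $[-3,3]$, and $\deg U\le c(1+n+\#\B)$. We claim that, for $x\in I_j$, $j\in\I$,
\begin{align}
|(U-p_j)^{(a)}(x)|&\le ch_j^{-a},\qquad0\le a\le k,\label{U1}\\
|(U-Q)^{(q)}(x)|&\le ch_j^{-q}/\dist(j,\B),\qquad\text{if }j\notin\B.\label{U2}
\end{align}
By continuity, we may assume that $x\notin Z$. Let $\omega:=\min\{h_j,\dist(x,Z)\}$ and $a\le k$. By \eqref{taylor} and Lemma~\ref{mono} on $[x-\omega,x+\omega]$, we have $|(Q-p_j)^{(a)}(x)|\le c\omega^{-a}$. Termwise differentiation gives $|S^{(a)}|\le cS\omega^{-a}$, and therefore $|W^{(a)}|\le cW\omega^{-a}$. If $\omega<h_j$, then $W\le c(\omega/h_j)^{2m}$. So in all cases
\[
|W^{(a)}|+|(W(Q-p_j))^{(a)}|\le c(1+W)h_j^{-a}.
\]
Also, $|g_i^{(a)}|\le c\psi_i^{2m}h_j^{-a}$ by \eqref{p1}.

We have $E\ge c(1+W)$ on $I_j$, because $g_j\ge c$ there if $j\in\B$, and $W\ge1$ there if $j\notin\B$. Together with \eqref{decay}, this gives
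\[
|(1/E)^{(a)}|\le c(1+W)^{-1}h_j^{-a}.
\]
Now \eqref{U1} and \eqref{U2} follow from the Leibniz formula, \eqref{taylor}, \eqref{decay} and the identities
\[
U-p_j=\frac{W(Q-p_j)+\sum_{i\in\B}g_i(p_i-p_j)}{E},\qquad U-Q=\frac{\sum_{i\in\B}g_i(p_i-Q)}{E}.
\]
For \eqref{U2} we also use the fact that $\omega\ge h_j/3$ if $j\notin\B$.

\medskip\noindent{\bf Passing from $U$ to $F$ near the bad cells.}
Let $\I'$ be the set of indices of the cells that meet $[-9/4,9/4]$. For an integer $K>q$, chosen below, put
\[
\tau_i:=\min\{1,(2-\dist(i,\B)/K)_+\},\quad\Psi:=\sum_{i\in\I'}\tau_i\zeta_i,\quad u:=F-U,\quad V:=U+\Psi u.
\]
Let $x\in I_j\cap[-2,2]$. Since $V$ is a convex combination of $U$ and $F$, \eqref{taylor}, \eqref{F1} and \eqref{U1} give $|V-f|\le c$. We claim that, if $K$ is large,
\begin{equation}\label{V}
V^{(q)}(x)\ge c\,\delta_jh_j^{-q}.
\end{equation}
If $\dist(j,\B)<K$, then $\Psi=1$ on $I_j$, and \eqref{V} is \eqref{F1}.

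Otherwise all indices within distance $q$ of $j$ are heavy, so $\varrho_j=q$ and $F^{(q)}(x)\ge ch_j^{-q}$. By \eqref{fat} and \eqref{U2}, also $U^{(q)}(x)\ge ch_j^{-q}$ for large $K$. On $I_j$ we have $\Psi=\tau_j+(\tau_{j+1}-\tau_j)\zeta_{j+1}$, so $|\Psi^{(a)}|\le cK^{-1}h_j^{-a}$ for $1\le a\le q$. By \eqref{F2} and \eqref{U1}, $|u^{(a)}|\le ch_j^{-a}$ for $a<q$. Hence
\[
V^{(q)}\ge\Psi F^{(q)}+(1-\Psi)U^{(q)}-cK^{-1}h_j^{-q},
\]
and \eqref{V} follows. We now fix $K$.

\medskip\noindent{\bf The approximant.}
Let $i\in\I'$. By \eqref{F3} and \eqref{U1}, in the variable $(x-x_i)/h_i$ a constant multiple of $\zeta_iu$ satisfies the hypotheses of Lemma~\ref{local}. Here $\delta=\delta_i$, and the exceptional set is the image of $X\cap[x_{i-1},x_{i+1}]$. So, for any $\varepsilon>0$, there is a rational function $T_i$ of degree $\le c(\varepsilon)\delta_i^{-\gamma}=c(\varepsilon)\varrho_i^\theta$ with
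\[
|(\zeta_iu-T_i)^{(a)}|\le\varepsilon\,\delta_ih_i^{-a}\psi_i^m\quad\text{on }\R,\qquad0\le a\le q.
\]
Put
\[
P:=U+\sum_{i\in\I'}\tau_iT_i.
\]
Since $\delta_i\le\delta_j\br{i-j}^{A_1}$, it follows from \eqref{p2} and \eqref{decay} that, on $I_j$,
\[
|P-V|\le c\varepsilon,\qquad|(P-V)^{(q)}|\le c\varepsilon\,\delta_jh_j^{-q}.
\]
In view of \eqref{V}, a small fixed $\varepsilon$ ensures that $P^{(q)}\ge0$ and $|f-P|\le c$ on $[-2,2]$. At most $4K\,\#\B$ of the numbers $\tau_i$ are nonzero. Therefore, by \eqref{runs} and \eqref{bad},
\[
\deg P\le\deg U+c\sum_{i:\,\tau_i>0}\varrho_i^\theta\le c\Big(1+n+\sum_iD_i^\theta\Big).
\]
The theorem is proved. \qed

\end{document}
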